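\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cM}{\mathcal M}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fL}{{\mathbb F}_{q^4}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\pagestyle{plain}

\title{Classification of the (Vectorial) Bent Binomials with Exponents $2(p^k+1)$ and $(p^k+1)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For every prime power $q=p^k$, all bent functions on $\fL$ of the form $\Tr_{4k}\big(a_1x^{2(q+1)}+a_2x^{(q+1)^2}\big)$ are determined. For odd $q>3$, such a function is bent if and only if $q\not\equiv1\pmod 3$, $a_1$ is a nonsquare, and $a_2$ has one of two explicit values. Thus the sufficient condition of Helleseth, Kholosha and Spithaki for $p=3$ is also necessary when $k>1$, and their family extends to all odd $q\equiv2\pmod 3$. For a given odd $q>3$, all these functions are components of vectorial bent binomials and lie in one EA-equivalence class, that of the Maiorana-McFarland function $\Tr_{2k}(uw^{2q+1})$. For $p=2$, the classification contains the Gold and Leander monomials. A third term with exponent $(q+1)(q^2+1)$ is covered as well.
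\end{abstract}

\section{Introduction}

Bent functions, defined by Rothaus \cite{Ro76} in the Boolean case and by Kumar, Scholtz and Welch \cite{KSW85} in general, are the functions with a flat Walsh spectrum. Few families with a short trace representation are known, and it is usually much harder to list all the coefficients that give a bent function than to find some of them.

Let $p$ be a prime and $\omega=e^{2\pi i/p}$. Write $\Tr^n_k$ for the trace from $\F_{p^n}$ to $\F_{p^k}$ and put $\Tr_n=\Tr^n_1$. The {\em Walsh transform} of $f:\F_{p^n}\to\F_p$ is
\[W_f(y)=\sum_{x\in\F_{p^n}}\omega^{f(x)-\Tr_n(xy)}\enspace.\]
The function $f$ is {\em bent} if $|W_f(y)|=p^{n/2}$ for all $y$, and {\em regular} if every $p^{-n/2}W_f(y)$ is a power of $\omega$. A function $F:\F_{p^n}\to\F_{p^k}$ is {\em (vectorial) bent} if its {\em components} $\Tr_k(\alpha F)$, $\alpha\in\F_{p^k}^*$, are bent.

\begin{definition}
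Functions $F$ and $F'$ are {\em EA-equivalent} if $F'=L_1\circ F\circ L_2+L_3$ with affine permutations $L_1,L_2$ and an affine map $L_3$. The {\em completed Maiorana-McFarland class} $\cM$ consists of the functions EA-equivalent to some $\Tr_m(u\pi(w))+h(w)$ on $\F_{p^m}\times\F_{p^m}$ with $\pi$ a permutation.
\end{definition}

Recall that $\Tr_m(u\pi(w))+h(w)$ is bent exactly when $\pi$ is a permutation, and that it is then regular.

From now on, $q=p^k$ and $n=4k$. We study
\begin{equation}\label{eq:F}
F(x)=\Tr^n_k\big(a_1x^{2(q+1)}+a_2x^{(q+1)^2}\big)+a_3x^{(q+1)(q^2+1)},\qquad f=\Tr_k(F)\enspace,
\end{equation}
where $a_1,a_2\in\fL$ and $a_3\in\fq$. The main case is that of binomials, $a_3=0$.

Helleseth, Kholosha and Spithaki \cite{HKS} proved that for $p=3$ the binomial $F$ is bent, with components in the completed class $\cM$, provided that
\begin{equation}\label{eq:cond}
a_1\mbox{ is a nonsquare},\quad a_2^2=a_1^{q+1}(2+\rho+\rho^{-1}),\quad\mbox{where }\rho=\big(-a_1^{q^2+1}\big)^{(q-1)/2}.
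\end{equation}
(We have squared their formula for $\pm a_2$.) They do not address necessity. They bound the number of EA-classes of components by $6$, $6$ and $22$ for $n=8,12,16$, and leave open whether a second family of bent binomials, which they construct for $k\equiv3\pmod4$, is equivalent to members of the first. According to \cite{HKS}, the only earlier class of bent binomials in odd characteristic that is neither quadratic nor of Dillon type is the one in \cite{HeKh10}. Later, Kholosha and Pal related the ternary family to partial spreads and gave quartic examples over $\F_{3^8}$ and $\F_{5^4}$ with other pairs of exponents \cite{KhPa}. For $p=2$, the two terms of the binomial are a Gold monomial and the monomial of Leander \cite{Le06}, whose bent coefficients were determined by Charpin and Kyureghyan \cite{ChKy08}.

Here we decide when (\ref{eq:F}) is bent for all $p$, all $k$ and all coefficients. For odd $q>3$ and $a_3=0$, the answer is that
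\[f\mbox{ is bent}\iff F\mbox{ is bent}\iff q\not\equiv1\ (\mathrm{mod}\ 3)\mbox{ and (\ref{eq:cond}) holds}.\]
The trinomials of \cite{HKS} have other exponents and are not considered.

Section~\ref{sec:crit} derives a necessary condition for bentness from each $\F_{q^2}$-line on which $F$ vanishes. In Section~\ref{sec:constr}, we show that under (\ref{eq:cond}) the function $F$ is a product of two Hermitian forms. This gives the new bent binomials and a common normal form. Section~\ref{sec:odd} proves the converse and contains the main result, Theorem~\ref{th:odd}. Section~\ref{sec:even} treats $p=2$.

\section{Necessary Conditions for Bentness}\label{sec:crit}

This section replaces $F$ by its restrictions to affine lines over $K=\F_{q^2}$. Assume $q\geq3$ until Note~\ref{no:two}. For $z\in K$, put $\bar z=z^q$, $T(z)=z+\bar z$ and $N=N(z)=z\bar z$. Let $\chi(t)=\omega^{\Tr_k(t)}$. For odd $p$, let $\eta$ be the quadratic character of $\fq$, with $\eta(0)=0$, and let $G=\sum_t\eta(t)\chi(t)$, so that $G^2=\pm q$. Observe that
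\begin{equation}\label{eq:hom}
F(\lambda x)=N(\lambda)^2F(x)\quad\mbox{for }\lambda\in K\enspace.
\end{equation}

\begin{definition}
A {\em chart} of $F$ is a function $H:K\to\fq$ given by $H(z)=F(ze_1+e_2)$ or by $H(z)=F(\bar ze_1+e_2)$, where $e_1,e_2$ is a basis of $\fL$ over $K$. The chart is {\em cubic} if $F(e_1)=0$.
\end{definition}

Each monomial of $F$ has degree two in $(x,x^{q^2})$ and degree two in $(x^q,x^{q^3})$. Hence $H=\sum_{i,j=0}^2h_{ij}z^i\bar z^j$, and $H^q=H$ gives $h_{ji}=h_{ij}^q$. Therefore,
\begin{equation}\label{eq:chart}
H=F(e_1)N^2+\ell N+Q+\ell'+H(0)\enspace,
\end{equation}
where $\ell,\ell'$ are linear forms and $Q$ is a quadratic form on $K$ over $\fq$. If $H$ is a chart then, by (\ref{eq:hom}), so are $H(\bar z)$ and $t^2H(\lambda z+z_0)$ for $t\in\fq^*$, $\lambda\in K^*$, $z_0\in K$. These operations preserve cubic charts. Exchanging $e_1$ and $e_2$ shows that the {\em reciprocal}
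\[N^2H(1/\bar z)=H(0)N^2+\ell'N+Q+\ell+F(e_1)\]
is a chart too. Thus each zero $z_0$ of $H$ yields a cubic chart, the reciprocal of $H(z+z_0)$.

Part (ii) below is a version of the known fact that a bent function constant on a subspace of half dimension is balanced on its other cosets (see \cite{Do95} for $p=2$). Summation over the lines of a spread goes back to Dillon \cite{Di74}.

\begin{proposition}\label{pr:nec}
Suppose that $f$ is bent.
\begin{enumerate}
\item $F$ has a cubic chart. If $p=2$ then $F$ vanishes on exactly $q+1$ of the $q^2+1$ lines $Ke$, $e\in\fL^*$.
\item Every cubic chart satisfies $\sum_{z\in K}\chi(H(z))=0$.
\item For every cubic chart and $r\in\fq$, the number $Z(r)$ of solutions of $H(z)=r$ is divisible by $p$. If $p=2$ or $k$ is odd then $Z(r)=q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use that $\sum_{t\in\fq}\chi(ct^2)$ equals $q$ for $c=0$ and $\eta(c)G$ otherwise. For $p=2$, terms containing $G$ are to be read as zero.

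(i) Let $n_0$ be the number of lines on which $F$ vanishes. For odd $p$, let $E$ be the sum of $\eta(F(e))$ over all lines $Ke$. By (\ref{eq:hom}), the sum of $\chi(F)$ over $Ke$ is $-q+(q+1)\sum_t\chi(F(e)t^2)$. Hence
\[W_f(0)=(q+1)(qn_0+GE)-q(q^2+q+1)\enspace.\]
If $p=2$ then $(q+1)n_0=q^2+q+1\pm q$, and $n_0=q+1$ because $q+1\nmid q^2+1$.

Let $p$ be odd. By Ax's theorem \cite{Ax64}, the number of zeros of a polynomial over $\fq$ whose degree is less than its number of variables is divisible by $q$. The polynomial $t^2-F(x)$ has degree at most four, five variables over $\fq$, and $q^4+(q^2-1)E$ zeros. So $q\mid E$. The prime ideal $(1-\omega)$ of $\mathbb Z[\omega]$ contains $p$ and $G$ and is stable under complex conjugation. It therefore contains $W_f(0)/q$, whose absolute square is $q^2$. This gives $n_0\equiv1\pmod p$, so $n_0>0$.

(ii) Put $S(w)=\sum_{u\in K}\chi(F(ue_1+we_2))$. The Fourier coefficients of $S$ on $K$ are values of $W_f$, so $\sum_w|S(w)|^2=q^4$ by Parseval's identity. Since $S(0)=q^2$, we get $S(1)=0$.

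(iii) By (ii), $\sum_{t\in\fq}\sum_z\chi\big(t^2(H(z)-r)\big)=q^2$. This reads $qZ(r)+GE_r=q^2$ with $E_r=\sum_z\eta(H(z)-r)$, which settles $p=2$. For odd $p$, note that $E_r$ is the sum $E$ for the quartic form $F(ue_1+we_2)-rN(w)^2$, so $q\mid E_r$ as before. Hence $Z(r)-q$ is an integer multiple of $G$. Finally, $G=\pm p^{k/2}$ for even $k$, and $G\notin\mathbb Q$ for odd $k$.\qed
\end{proof}

\section{Binomial Vectorial Bent Functions in the Completed Class $\cM$ (any odd $p$)}\label{sec:constr}

Let $p$ be odd. The construction uses the forms $P_c(x)=\Tr^n_k(cx^{q+1})$, $c\in\fL$, and we first describe the pairs of them that we need. Coordinates in a basis over $K$ are written $x=ue_1+we_2$.

\begin{lemma}\label{le:herm}
There is a basis in which $P_b=N(w)$ and $P_c=T(u\bar w)$ if and only if $c=\theta b$ with
\begin{equation}\label{eq:btheta}
b^{q^2+1}\in\fq^*,\qquad\theta+\theta^{q^2}\in\fq,\qquad\theta^{q^2+1}\notin\fq\enspace.
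\end{equation}
Moreover, every basis arises from such a pair $b,c$.
\end{lemma}

\begin{proof}
In any basis, $P_c$ is a Hermitian form $\alpha N(u)+T(\beta u\bar w)+\delta N(w)$ with $\alpha,\delta\in\fq$, $\beta\in K$. The map $c\mapsto P_c$ is injective, so it gives all $q^4$ such forms. This proves the last claim. Since
\[P_c(x)=\begin{pmatrix}x&x^{q^2}\end{pmatrix}\begin{pmatrix}c&c^{q^3}\\c^q&c^{q^2}\end{pmatrix}\begin{pmatrix}x^q\\x^{q^3}\end{pmatrix},\]
the determinant $\alpha\delta-N(\beta)$ equals $\Delta(c)=c^{q^2+1}-c^{q(q^2+1)}$ times a nonzero factor that depends only on the basis. For $c=\theta b$ and $t\in\fq$,
\[(c+tb)^{q^2+1}=b^{q^2+1}\big(t^2+(\theta+\theta^{q^2})t+\theta^{q^2+1}\big)\enspace.\]
So (\ref{eq:btheta}) says that $b\neq0$ and that the determinant of $P_c+tP_b$ is nonzero and independent of $t$. This is true for $T(u\bar w)+tN(w)$.

Conversely, under (\ref{eq:btheta}) the form $P_b$ has rank one, so $P_b=N(w)$ in some basis. Then $\alpha(\delta+t)-N(\beta)$ is a nonzero constant, so $\alpha=0$ and $\beta\neq0$. Take $\beta u+\delta w/2$ as the new coordinate $u$.\qed
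\end{proof}

\begin{theorem}\label{th:constr}
Let $q$ be odd. There is a basis in which
\begin{equation}\label{eq:normal}
F(ue_1+we_2)=T(uw^{2q+1})
\end{equation}
if and only if, for some $b,\theta$ satisfying (\ref{eq:btheta}),
\begin{equation}\label{eq:param}
a_1=\theta b^2,\qquad a_2=(\theta+\theta^q)b^{q+1},\qquad a_3=2(\theta+\theta^{q^2})b^{q^2+1}\enspace.
\end{equation}
For $a_3=0$ this is equivalent to (\ref{eq:cond}), which has $q^4-1$ solutions $(a_1,a_2)$. If $q\not\equiv1\pmod3$ then such an $F$ is a quartic bent function whose components are regular and lie in the completed class $\cM$. If $q\equiv1\pmod3$ then none of its components is bent.
\end{theorem}

\begin{proof}
We have $T(uw^{2q+1})=N(w)T(u\bar w)$. Multiplying out shows that $P_bP_c$ has the form (\ref{eq:F}) with $a_1=bc$, $a_2=bc^q+b^qc$ and $a_3=\Tr^n_k(bc^{q^2})$. The nine exponents of $F$ are distinct and less than $q^4$, so $F$ determines its coefficients. The first claim now follows from Lemma~\ref{le:herm}.

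In (\ref{eq:param}), $a_3=0$ means $\theta^{q^2}=-\theta$. For every nonzero $\theta$ of this kind, $\theta^2$ is a nonsquare in $K$, so $\theta^{q^2+1}=-\theta^2\notin\fq$ holds automatically. Let $\xi$ be a primitive element of $\fL$. The admissible $\theta$ are the odd powers of $\xi^{(q^2+1)/2}$, and the admissible $b$ are the powers of $\xi^{q+1}$. Since $(q^2+1)/2$ is odd and $\gcd(q^2+1,2(q+1))=2$, the products $\theta b^2$ are exactly the nonsquares. For $a_1=\theta b^2$ we get $\rho=\theta^{q-1}$ and
\[a_1^{q+1}(2+\rho+\rho^{-1})=(\theta+\theta^q)^2b^{2(q+1)}\neq0\enspace.\]
Both signs of $a_2$ occur. Indeed, take $\lambda\in K^*$ with $\bar\lambda=-\lambda$. Replacing $(b,\theta)$ by $(\lambda b,\theta/\lambda^2)$ keeps $a_1$ and negates $a_2$. This proves the second claim.

The components of (\ref{eq:normal}) are $\Tr_{2k}(\alpha uw^{2q+1})$. They are bent exactly when $\gcd(2q+1,q^2-1)=1$, and this gcd equals $\gcd(3,q-1)$.\qed
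\end{proof}

\begin{note}
The output dimension can be doubled while all components remain binomials. Let $q\not\equiv1\pmod3$, $\theta^{q^2}=-\theta\neq0$ and $b^{q^2+1}\in\fq^*$. The function
\[\tilde F(x)=P_b(x)\,\Tr^n_{2k}(\theta bx^{q+1})\]
maps $\fL$ to $K$ and satisfies $T(\tilde F)=F$. Its components $\Tr_k(P_bP_{\lambda\theta b})$, $\lambda\in K^*$, are bent binomials by Theorem~\ref{th:constr}.
\end{note}

\section{Classification of the Bent Functions (case $p$ odd)}\label{sec:odd}

We now show that Theorem~\ref{th:constr} accounts for all bent functions (\ref{eq:F}) when $q>3$. Proposition~\ref{pr:nec} forces a certain coefficient to vanish in the cubic charts. Unless $F$ has the form (\ref{eq:normal}), this happens at too few zeros of $F$.

Fix a nonsquare $d\in\fq$ and $\iota\in K$ with $\iota^2=d$. For $q=9$ take $d=\gamma$, a primitive element with
\[\gamma^2=1-\gamma,\qquad\gamma^3=-1-\gamma,\qquad\gamma^4=-1\enspace.\]
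In charts we write $z=x+\iota y$ with $x,y\in\fq$, so that $N=x^2-dy^2$. A chart is {\em reduced} if it has the form
\begin{equation}\label{eq:red}
H=x(x^2-dy^2)+Ax^2+Bx+Cy+D\enspace.
\end{equation}

\begin{lemma}\label{le:red}
If $F$ has a cubic chart with $\ell\neq0$ in (\ref{eq:chart}) then it has a reduced chart. Further, let $(x_0,y_0)$ be a zero of a reduced chart (\ref{eq:red}) at which the partial derivatives
\[X=3x_0^2-dy_0^2+2Ax_0+B,\qquad Y=C-2dx_0y_0\]
are not both zero, and put $\nu=X^2-Y^2/d\neq0$. Then $F$ has a reduced chart whose coefficients $A',B',C',D'$ satisfy
\begin{equation}\label{eq:A}
d\nu^2A'=A(dX^2+3Y^2)+8Y(dy_0X+x_0Y)\enspace.
\end{equation}
If $p=3$ then also $\nu^4C'=Q_2Q_3/d-\nu^2Y$, where
\[Q_2=(A-x_0)XY+y_0(dX^2+Y^2),\qquad Q_3=AY^2-dy_0XY-dx_0X^2\enspace.\]
\end{lemma}

\begin{proof}
Take any cubic chart with $\ell=Xx+Yy\neq0$. Put $\lambda=X-\iota Y/d$, so $\iota\lambda=-Y+\iota X$. Then $N(\lambda)=\ell(\lambda)=X^2-Y^2/d=\nu$ and $\ell(\iota\lambda)=0$. Thus $\nu^{-2}H(\lambda z)$ has cubic part $xN$. Write $Q(\lambda z)=Q_1x^2+Q_2xy+Q_3y^2$. The translation
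\[x\mapsto x+\frac{Q_3}{d\nu^2},\qquad y\mapsto y+\frac{Q_2}{2d\nu^2}\]
removes the terms $y^2$ and $xy$. It gives a reduced chart with
\[d\nu^2A'=dQ_1+3Q_3,\qquad\nu^4C'=Q_2Q_3/d+\nu^2\ell'(\iota\lambda)\enspace.\]

Now let $H$ be (\ref{eq:red}) and apply this to the reciprocal of $H(z+x_0+\iota y_0)$. It has $\ell=Xx+Yy$, $\ell'=x$ and $Q=(3x_0+A)x^2-2dy_0xy-dx_0y^2$. Therefore $\ell'(\iota\lambda)=-Y$ and
\begin{align*}
Q_1&=(3x_0+A)X^2+2y_0XY-x_0Y^2/d\\
Q_2&=-(4x_0+2A)XY-2y_0(dX^2+Y^2)\\
Q_3&=(3x_0+A)Y^2+2dy_0XY-dx_0X^2\enspace,
\end{align*}
and the stated formulas follow.\qed
\end{proof}

The next proof uses the classical computation of the Hasse invariant of a curve of genus one (cf.\ \cite[Theorem~V.4.1]{Si09}).

\begin{lemma}\label{le:hasse}
If $f$ is bent then every reduced chart satisfies $dB^2+3C^2=0$. If $p\geq5$ then also $A=0$.
\end{lemma}

\begin{proof}
For $x\neq0$, the equation $H=r$ is quadratic in $y$ with discriminant $4d\,g_r(x)$, where
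\[g_r(x)=x^4+Ax^3+Bx^2+(D-r)x+C^2/(4d)\enspace.\]
So it has $1-\eta(g_r(x))$ solutions. For $x=0$, the number of solutions is congruent to $-\eta(g_r(0))$ modulo $q$. Writing $[x^j]$ for the coefficient of $x^j$, we obtain in $\fq$
\[Z(r)=-1-\sum_{x\in\fq}g_r(x)^{(q-1)/2}=[x^{q-1}]\,g_r^{(q-1)/2}\enspace.\]
Put $c(r)=[x^{p-1}]\,g_r^{(p-1)/2}$. The polynomial $g_r^{(p-1)/2}$ has degree $2p-2$, so $p-1$ is its only possible exponent congruent to $-1$ modulo $p$. From $g_r^{(q-1)/2}=g_r^{(p-1)/2}\big(g_r^{(q/p-1)/2}\big)^p$ we get, by induction, $Z(r)=c(r)^{(q-1)/(p-1)}$. By Proposition~\ref{pr:nec}~(iii), $c$ vanishes on $\fq$. Its degree in $r$ is less than $q$, so it is the zero polynomial. For $p=3$ we have $c=B$ and are done.

Let $p\geq5$ and allow $r$ in the algebraic closure of $\fq$. Since $p\mid\binom{j}{p-1}$ for $p\leq j\leq2p-2$, translating $x$ does not change $c(r)$. Thus $g_r=(x-x_0)^2h(x)$ implies $0=c(r)=h(x_0)^{(p-1)/2}$. In other words, every multiple root of $g_r$ is at least triple. Consider
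\[U=xg_r'-g_r=3x^4+2Ax^3+Bx^2-C^2/(4d)\enspace,\]
which does not depend on $r$. If $x_0\neq0$ is a root of $U$, choose $r$ with $g_r(x_0)=0$. Then $g_r'(x_0)=0$, and hence $U'(x_0)=x_0g_r''(x_0)=0$. So $U$ has no nonzero simple root.

If $C=0$ then $0$ is a multiple root of $g_D$, so $B=0$. Then $U=x^3(3x+2A)$ forces $A=0$. If $C\neq0$ then $U=3(x^2+\alpha x+\beta)^2$ with $\beta\neq0$. The coefficient of $x$ gives $\alpha=0$. Hence $A=0$, $B=6\beta$ and $C^2=-12d\beta^2$.\qed
\end{proof}

\begin{lemma}\label{le:three}
If $p=3$, $k>1$ and $f$ is bent then every reduced chart has $A=0$.
\end{lemma}

\begin{proof}
We know that $B=0$. Assume $A\neq0$. For every square $s\in\fq^*$,
\begin{equation}\label{eq:scale}
s^3H(z/s)=x^3-dxy^2+sAx^2+s^2Cy+s^3D
\end{equation}
is a reduced chart. Apply Proposition~\ref{pr:nec}~(ii) to it. As $\chi(x^3)=\chi(x)$, the sum over $x$ is a quadratic Gauss sum. With $c=-1/(sA)$, completing the square leaves
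\[\sum_{y\in\fq}\chi\big(c(d^2y^4+dy^2)+s^2Cy\big)=0\enspace.\]
Here $\Tr_k(c(d^2y^4+dy^2))$ is a quadratic form over $\F_3$, with polar form
\[(y,v)\mapsto\Tr_k\big(v^3(c^3d^6y^9-c^3d^3y^3+cd^2y)\big)\enspace.\]
The character sum of a quadratic form plus a linear form vanishes only if the linear form is nonzero on the radical. So for every square $s\neq0$ there is $y\neq0$ such that, with $t=dy^2$,
\begin{equation}\label{eq:rad}
t(1-t)^3=s^2A^2\quad\mbox{and}\quad\Tr_k(s^2Cy)\neq0\enspace.
\end{equation}
This $t$ lies in the set $S=\{t:\eta(t)=\eta(1-t)=-1\}$, and
\[4|S|=\sum_{t\neq0,1}(1-\eta(t))(1-\eta(1-t))=q-\eta(-1)\enspace.\]

If $k$ is odd then $s^2$ takes $(q-1)/2>(q+1)/4=|S|$ values, a contradiction.

If $k$ is even then $s^2$ takes $(q-1)/4=|S|$ values, so every $t\in S$ occurs in (\ref{eq:rad}). Let $\kappa$ be a character of $\fq^*$ of order four. Then $\kappa(t(1-t)^3)$ is constant on $S$, and in terms of Jacobi sums
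\[q-1=\Big|4\sum_{t\in S}\kappa(t)\kappa^3(1-t)\Big|=\big|2J(\kappa,\kappa^3)-J(\kappa,\kappa)-J(\kappa^3,\kappa^3)\big|\enspace.\]
These three Jacobi sums have absolute values $1$, $\sqrt q$ and $\sqrt q$ \cite[Ch.~5]{LiNi97}. Hence $q-1\leq2+2\sqrt q$, that is, $q=9$.

For $q=9$ we have $S=\{\gamma^5,\gamma^7\}$. The values of $t(1-t)^3$ on $S$ are $\gamma^2$ and $\gamma^6$, the corresponding $y$ are $\pm\gamma^2$ and $\pm\gamma^3$, and the kernel of $\Tr_2$ is $\{0,\pm\gamma^2\}$. So (\ref{eq:rad}) shows that every reduced chart of every bent function (\ref{eq:F}) satisfies
\begin{equation}\label{eq:nine}
A\neq0\ \Longrightarrow\ \eta(A)=-1\ \mbox{ and }\ C\in\{\pm\gamma,\pm\gamma^2\}\enspace.
\end{equation}

We normalize $H$. Cubing $a_1,a_2,a_3$ preserves bentness and replaces $H$ by the chart $\tilde H$ with $\tilde H(z^3)=H(z)^3$. Since $z^3=x^3+\iota\gamma y^3$, this replaces $(A,C)$ by $(A^3,C^3/\gamma)$. So we may assume $C=\pm\gamma$. By (\ref{eq:scale}) and $z\mapsto\bar z$, we may then assume $A=C=\gamma$, that is,
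\[H=x^3+\gamma(x^2-xy^2+y)+D\enspace.\]
In Lemma~\ref{le:red} we now have $X=-\gamma(x_0+y_0^2)$, $Y=\gamma(1+x_0y_0)$ and
\[\nu^2A'=\gamma X^2-y_0XY-x_0Y^2/\gamma\enspace.\]
The following table lists a zero of $H$ for each $D$.
\[\setlength{\arraycolsep}{6pt}
\begin{array}{c|ccccccc|cc}
D&\gamma&\gamma^2&\gamma^3&\gamma^4&\gamma^5&\gamma^6&\gamma^7&0&1\\\hline
x_0&0&0&0&\gamma^7&\gamma^6&0&\gamma^4&\gamma^5&1\\
y_0&\gamma^4&\gamma^5&\gamma^6&0&1&\gamma&\gamma&0&\gamma^6\\
X&\gamma^5&\gamma^7&\gamma&\gamma^4&\gamma^6&\gamma^7&\gamma^2&\gamma^2&0\\
Y&\gamma&\gamma&\gamma&\gamma&\gamma^2&\gamma&\gamma^3&\gamma&\gamma^2\\
\nu^2A'&1&\gamma^2&\gamma^2&\gamma^6&\gamma^6&1&1&\gamma^7&\gamma^7
\end{array}\]
In the first seven columns, $A'$ is a nonzero square. For $D=0$ we find $\nu=\gamma^3$ and $Q_2=Q_3=1$, so $C'=0$. For $D=1$ we find $\nu=\gamma^7$, $Q_2=\gamma^2$ and $Q_3=\gamma^5$, so $C'=\gamma^3$. In all nine cases the new chart violates (\ref{eq:nine}).\qed
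\end{proof}

\begin{theorem}\label{th:odd}
Let $q>3$ be odd and let $F$ and $f$ be as in (\ref{eq:F}). The following are equivalent:
\begin{enumerate}
\item $f$ is bent;
\item $F$ is vectorial bent;
\item $q\not\equiv1\pmod3$ and the coefficients are given by (\ref{eq:btheta}) and (\ref{eq:param}).
\end{enumerate}
In particular, for $a_3=0$ these hold if and only if $q\not\equiv1\pmod3$ and (\ref{eq:cond}) is satisfied. Every bent $F$ equals $T(uw^{2q+1})$ in a suitable basis of $\fL$ over $\F_{q^2}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:constr}, it is enough to deduce (\ref{eq:normal}) from (i).

First we find a reduced chart. By Proposition~\ref{pr:nec} there is a cubic chart $H$. If it has $\ell=0$ then $H=Q+\ell'+H(0)$, and $\sum\chi(H)=0$ shows that $\ell'$ is nonzero on the radical of $Q$. So there is $v\in K$ with $H(z+tv)=H(z)+t$ for all $z\in K$, $t\in\fq$. Then $H$ has a zero $z_0$, and the reciprocal of $H(z+z_0)$ is a cubic chart with $\ell\neq0$. In either case, Lemma~\ref{le:red} gives a reduced chart. By Lemmas~\ref{le:hasse} and~\ref{le:three}, it has the form
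\[H=x(N+B)+Cy+D,\qquad dB^2+3C^2=0\enspace.\]
The same lemmas give $A'=0$ in (\ref{eq:A}). Hence every zero $(x,y)$ of $H$ satisfies $Y(dyX+xY)=0$, which is trivially true also when $X=Y=0$. Explicitly,
\begin{equation}\label{eq:two}
(C-2dxy)\big(Cx+dy(N+B)\big)=0\enspace.
\end{equation}

Suppose that $C\neq0$. We claim that $H$ has exactly $q$ zeros. If $p\geq5$ then $-3$ is a nonsquare, so $q\equiv2\pmod3$, $k$ is odd, and Proposition~\ref{pr:nec}~(iii) applies. If $p=3$ then $B=0$, and for each $y$ the additive map $x\mapsto x^3-dy^2x$ has trivial kernel and is a bijection. This proves the claim.

At a zero of $H$ where the first factor of (\ref{eq:two}) vanishes, we have $y=C/(2dx)$ and
\begin{equation}\label{eq:quartic}
x^4+Bx^2+Dx+C^2/(4d)=0\enspace.
\end{equation}
There are at most four such zeros. At a zero where the second factor vanishes, $m=N+B$ satisfies
\[mx+Cy=-D,\qquad Cx+dmy=0\enspace.\]
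The determinant $dm^2-C^2$ is nonzero, so $m$ determines $(x,y)$. The identity $d(mx+Cy)^2-(Cx+dmy)^2=(dm^2-C^2)N$ gives
\begin{equation}\label{eq:cubic}
(m^2-C^2/d)(m-B)=D^2\enspace.
\end{equation}
There are at most three such zeros. Hence $q\leq7$, which leaves only $q=5$. In that case, $C^2/d=-B^2/3$ turns (\ref{eq:cubic}) into $(m-B/3)^3=\mathrm{const}$, which has one root in $\F_5$. So (\ref{eq:quartic}) has four distinct nonzero roots and its left side is $x^4-1$. Then $B=0$ and $C=0$, a contradiction.

Therefore $C=B=0$ and $H=xN+D$. For $t\in\fq^*$, the substitution $z\mapsto tz$ gives $\sum\chi(txN)=\sum\chi(t^4xN)$, which is zero by Proposition~\ref{pr:nec}~(ii). So $H$ again has $q$ zeros. If $D\neq0$ then (\ref{eq:two}) forces $y=0$ and $x^3=-D$ at each of them, contrary to $q>3$. Hence $H=xN$, whose reciprocal is $x=T(z/2)$. So $F(ze_1+e_2)=T(z)$ in some basis. Then $F(e_1)=0$, and (\ref{eq:hom}) gives $F(ue_1+we_2)=T(uw^{2q+1})$.\qed
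\end{proof}

\begin{note}
For each odd $q>3$, the bent functions $F$ in (\ref{eq:F}) are mutually EA-equivalent. So are all their components, since a factor $\alpha\in\fq^*$ can be absorbed into $u$. The numbers of classes bounded in \cite{HKS} are thus all equal to one (for $n=4$, use Theorem~\ref{th:constr}). The second family of \cite{HKS} has $p=3$, $k\equiv3\pmod4$ and $(a_1,a_2)=(a,a^{-1})$ with $a^4+a=1$. Being bent, it satisfies (\ref{eq:cond}) and lies in the same class. This answers the question left open there.
\end{note}

\begin{note}
The case $q=3$ is a true exception. Here $f$ is of Dillon type, and the usual criterion applies (cf.\ \cite{Di74,HeKh06}). We have $f(x)=\phi(x^8)$ for $x\neq0$, where $\phi(t)=\Tr_4(a_1t+a_2t^2)+a_3t^5$ is defined on the tenth roots of unity. Put $\Sigma=\sum_t\omega^{\phi(t)}$. Then $W_f(0)=1+8\Sigma$, and the other Walsh coefficients are $1-\Sigma+9\omega^{\phi(t)}$. So $\Sigma=1$ is sufficient for bentness, and it is necessary by Proposition~\ref{pr:nec}. Thus $f$ is bent exactly when $\phi$ takes the values $0,1,2$ four, three and three times.

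For $a_3=0$, the $3^8$ functions $\phi$ are those whose sums over the fifth roots of unity and over their negatives both vanish. In the bent case, the frequencies of $0,1,2$ on the fifth roots are therefore $(3,1,1)$, $(1,2,2)$, $(2,3,0)$ or $(2,0,3)$. This gives $2\cdot20\cdot30+2\cdot10\cdot10=1400$ bent pairs $(a_1,a_2)$, of which only $80$ satisfy (\ref{eq:cond}).
\end{note}

\section{Classification of the Bent Functions (case $p=2$)}\label{sec:even}

The same method works for even $q\geq4$. By (\ref{eq:hom}), all components of $F$ are now equivalent, so $f$ is bent exactly when $F$ is. Fix $\varepsilon\in K$ with $T(\varepsilon)=1$, taking $\varepsilon\in\F_4$ if $k$ is odd, and put $d=N(\varepsilon)$. In charts we write $z=x+\varepsilon y$, so that $T(z)=y$ and $N=x^2+xy+dy^2$. For odd $k$ we have $d=1$, and we put
\[\Omega=\varepsilon\fq\cup\varepsilon^2\fq\enspace.\]
Squaring, conjugation and multiplication by elements of $\fq^*$ permute $\Omega$.

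\begin{lemma}\label{le:bin}
If $f$ is bent and $H=NT(z)+T(\beta z)+D$ is a chart then $k$ is odd and $\beta\in\Omega$.
\end{lemma}

\begin{proof}
With $C=T(\beta)$ and $B=T(\beta\varepsilon)$ we have $H=yx^2+(y^2+C)x+dy^3+By+D$. Let $t\in\fq^*$ and carry out the sum over $x$ in $\sum\chi(tH)=0$. This gives
\[\sum_{y:\ y^4+y/t=C^2}\chi\big(t(dy^3+By)\big)=0\enspace.\]
If $k$ is even and $t$ is a noncube, the sum has exactly one term. So $k$ is odd.

Put $t=s^{-3}$ and $y=sv$. We get the sum of $\chi(v^3+Bv/s^2)$ over the roots of $v^4+v=C^2/s^4$. Whenever $\Tr_k(C/s^2)=0$, there are exactly two roots $v$ and $v+1$, and their terms cancel only if $\Tr_k(B/s^2)=0$. As this holds for all $s\neq0$, we have $B\in\{0,C\}$. This means that $T(\beta\varepsilon)=0$ or $T(\beta\varepsilon^2)=0$, that is, $\beta\in\Omega$.\qed
\end{proof}

\begin{theorem}\label{th:even}
Let $q=2^k\geq4$. The functions $F$ and $f$ in (\ref{eq:F}) are bent if and only if $a_3=0$ and one of the following holds:
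\begin{enumerate}
\item $a_2=0$ and $a_1^{q^2+1}\notin\fq$;
\item $a_2\neq0$, $k$ is odd, and the elements $c=a_1/a_2^{q^3+1}$ and $m=a_2^{q^3+q}$ satisfy
\[\Tr^n_k(c)=0\quad\mbox{and}\quad m+m^2(c+c^q)^2\in\Omega\enspace.\]
\end{enumerate}
In both cases the components of $F$ lie in the completed class $\cM$.
\end{theorem}

\begin{proof}
Suppose that $f$ is bent and $a_3\neq0$. Only the last term of (\ref{eq:F}) contributes to the coefficient of $z\bar z$ in a chart, so $h_{11}=a_3(e_1e_2^{q^2}+e_1^{q^2}e_2)^{q+1}\neq0$. Hence $Q$ is nondegenerate, and by Proposition~\ref{pr:nec} there is a cubic chart with $\ell\neq0$. After scaling $z$ and $H$ we have $\ell=T$ and
\[H=(y+\alpha)x^2+(y^2+h_{11}y+\alpha')x+h(y)\enspace.\]
For fixed $y$, the number of zeros $x$ is odd if and only if exactly one of the two brackets vanishes. The first vanishes for one $y$, and the second for none or two. So $H$ has an odd number of zeros, contrary to Proposition~\ref{pr:nec}~(iii). From now on $a_3=0$.

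If $a_2=0$ then $f=\Tr_k(P_b)$ with $b^2=a_1$. This quadratic form is bent exactly when the Hermitian form $P_b$ is nondegenerate, and then $P_b=T(u\bar w)$ in some basis. The determinant computed in Lemma~\ref{le:herm}, valid in any characteristic, gives (i).

Let $a_2\neq0$. Define $b$ by $b^{2q}=a_2$ and put $M=b^{q^2+1}\in K$, so $M^2=m$. Choose $\zeta$ with $\zeta+\zeta^{q^2}=1$ and take $e_1=M/b$, $e_2=\zeta/b$. With $v=Mz+\zeta$ we have $\Tr^n_{2k}(v)=1$, and the chart is
\[H=\Tr^n_k\big(cv^{2(q+1)}\big)+T\big(v^{q^2+1}/M\big)=\alpha N^2+T(\beta z^2)+T(z)+D\enspace,\]
where $D\in\fq$ and
\[\alpha=N(M)^2\,\Tr^n_k(c),\qquad\beta=M+M^2\,\Tr^n_{2k}\big((c+c^q)\zeta^{2q}\big)\enspace.\]

Suppose that $f$ is bent and $\alpha\neq0$. Translation by $z_0$ adds $\alpha\bar z_0^2$ to $\beta$, so we may assume $\beta=0$. By Proposition~\ref{pr:nec}~(i), $H$ has $q+1$ zeros. For a zero $z_0$, put $\delta=\alpha\bar z_0^2$. The reciprocal of $H(z+z_0)$ is $NT(z)+T(\delta z^2)+\alpha$, and translation by $\bar\delta$ turns it into $NT(z)+T(\delta^2z)+\mathrm{const}$. By Lemma~\ref{le:bin}, $k$ is odd and $z_0\in\Omega$. But $H(\varepsilon t)=H(\varepsilon^2t)=\alpha t^4+t+D$ has at most two roots $t\in\fq$ when $k$ is odd. So $q+1\leq4$, a contradiction.

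It remains to treat $\alpha=0$, that is, $\Tr^n_k(c)=0$. Then $c+c^q\in K$, so $\beta^2=m+m^2(c+c^q)^2$. With $\mu^2=\beta$, (\ref{eq:hom}) gives
\[f(ue_1+we_2)=\Tr_{2k}(u\pi(w))+\Tr_k\big(DN(w)^2\big),\qquad\pi(w)=\bar w(N(w)+\mu)\enspace.\]
Permutations of this shape appear in \cite{ChKy08}; we include the short argument. We have $N(\pi(w))=\varphi(N(w))$ with $\varphi(t)=tN(t+\mu)$. If $\pi$ is onto $K$ then $\varphi$ is onto $\fq$. If $\varphi$ permutes $\fq$ then $\pi(w)$ determines $N(w)$, and $N(w)+\mu\neq0$ for $w\neq0$, so $\pi$ is injective. Finally,
\[\varphi(t+T(\mu))=t^3+(\mu^2+\mu\bar\mu+\bar\mu^2)t+\mathrm{const}\]
permutes $\fq$ exactly when $k$ is odd and the coefficient of $t$ vanishes. For odd $k$, this coefficient is $T(\mu\varepsilon)T(\mu\varepsilon^2)$. It vanishes exactly when $\mu\in\Omega$, or equivalently $\beta^2\in\Omega$. This is (ii).\qed
\end{proof}

\begin{note}\label{no:two}
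Case (i) is the classical criterion for the Gold monomial, and case (ii) with $a_1=0$ recovers the criterion of \cite{ChKy08} for Leander's monomial. For the last remaining value $q=2$, the term with $a_3$ has algebraic degree four, while bent functions in four variables are quadratic. So $a_3=0$ is necessary. Then $f(x)=\Tr_4\big((a_1^8+a_2^2)x^3\big)$ is a Gold monomial, which is bent exactly when $a_1^8+a_2^2$ is not a cube in $\F_{16}$.
\end{note}

\begin{thebibliography}{99}
\bibitem{Ax64} Ax, J.: Zeroes of polynomials over finite fields. Amer. J. Math. 86, 255--261 (1964)
\bibitem{ChKy08} Charpin, P., Kyureghyan, G.M.: Cubic monomial bent functions: a subclass of $\cM$. SIAM J. Discrete Math. 22(2), 650--665 (2008)
\bibitem{Di74} Dillon, J.F.: Elementary Hadamard Difference Sets. Ph.D. thesis, University of Maryland (1974)
\bibitem{Do95} Dobbertin, H.: Construction of bent functions and balanced Boolean functions with high nonlinearity. In: Fast Software Encryption. LNCS, vol. 1008, pp. 61--74. Springer (1995)
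\bibitem{HeKh06} Helleseth, T., Kholosha, A.: Monomial and quadratic bent functions over the finite fields of odd characteristic. IEEE Trans. Inf. Theory 52(5), 2018--2032 (2006)
\bibitem{HeKh10} Helleseth, T., Kholosha, A.: New binomial bent functions over the finite fields of odd characteristic. IEEE Trans. Inf. Theory 56(9), 4646--4652 (2010)
\bibitem{HKS} Helleseth, T., Kholosha, A., Spithaki, N.: Ternary binomial and trinomial (vectorial) bent functions in the completed class $\cM$. arXiv:2507.20715
\bibitem{KhPa} Kholosha, A., Pal, M.: $p$-ary (non weakly) regular bent functions in generalized $\mathcal{PS}$ class. arXiv:2609.18318
\bibitem{KSW85} Kumar, P.V., Scholtz, R.A., Welch, L.R.: Generalized bent functions and their properties. J. Combin. Theory Ser. A 40(1), 90--107 (1985)
\bibitem{Le06} Leander, N.G.: Monomial bent functions. IEEE Trans. Inf. Theory 52(2), 738--743 (2006)
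\bibitem{LiNi97} Lidl, R., Niederreiter, H.: Finite Fields, 2nd edn. Cambridge University Press (1997)
\bibitem{Ro76} Rothaus, O.S.: On ``bent'' functions. J. Combin. Theory Ser. A 20(3), 300--305 (1976)
\bibitem{Si09} Silverman, J.H.: The Arithmetic of Elliptic Curves, 2nd edn. Springer (2009)
\end{thebibliography}

\end{document}
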